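\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\G}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Global heat kernel estimates for non-symmetric jump processes\\
with rapidly decaying jumping kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided estimates, for all times, for the transition densities of
non-symmetric jump processes whose jumping kernels are comparable to a radially
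non-increasing L\'evy density with weak lower scaling. The tail may be
subexponential, exponential, superexponential or truncated. The two bounds differ
only by a constant and a linear change of time, which is optimal up to an
arbitrarily small loss. They contain two weights, determined by the on-diagonal
values. If all moments of the kernel are finite, the weights are explicit in terms
of the unique invariant measure. For kernels of finite variance in dimension at
least two, this moment condition is exactly what guarantees an invariant measure.
\end{abstract}

\section{Introduction}

For a function $f$ on $\R^d$, $d\ge1$, write $\delta_f(x;z):=f(x+z)+f(x-z)-2f(x)$.
We consider the operator
\begin{equation}\label{e:L}
\sL^\kappa f(x):=\frac12\int_{\R^d}\delta_f(x;z)\,\kappa(x,z)J(|z|)\,dz .
\end{equation}
The coefficient $\kappa$ is a Borel function such that, for some positive
$\kappa_0,\kappa_1,\kappa_2$ and some $\delta\in(0,1)$,
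\begin{equation}\label{e:kappa}
\kappa_0\le\kappa(x,z)=\kappa(x,-z)\le\kappa_1,\qquad
|\kappa(x,z)-\kappa(y,z)|\le\kappa_2|x-y|^\delta .
\end{equation}
The function $J:(0,\infty)\to[0,\infty)$ is non-increasing, and
$0<\int(1\wedge|z|^2)J(|z|)dz<\infty$. Put
\[
\Phi(r):=\Big(\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)J(|z|)\,dz\Big)^{-1}.
\]
We assume throughout that there are $a_1\in(0,1]$ and $\alpha_1\in(0,2]$ with
\begin{equation}\label{e:S}
\Phi(R)/\Phi(r)\ge a_1(R/r)^{\alpha_1},\qquad 0<r\le R<\infty .
\end{equation}
If $\int|z|^2J(|z|)dz<\infty$, then $\Phi(r)\asymp r^2$ for $r\ge1$, so
\eqref{e:S} restricts only the small jumps. We write $p^\kappa(t,x,y)$ for the heat
kernel of $\sL^\kappa$, $P_t$ for its semigroup, and $p_t(x)=p(t,x)$ for the density
of the L\'evy process with L\'evy measure $J(|z|)dz$.

Chen and Zhang \cite{CZ16} constructed and estimated $p^\kappa$ for
$J(r)=r^{-d-\alpha}$, and Kim, Song and Vondra\v cek \cite{KSV} treated kernels of
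subordinate Brownian motions. Our starting point is the work of Kim and Lee
\cite{KL}. They assume that $J(r)\le ae^{-br^\beta}$ for $r>1$, with
$0<\beta\le1$, and that $-J'(r)/r$ is monotone. Their kernels satisfy \eqref{e:S},
by \cite[Lemmas 2.1 and 3.3]{KL}. For $t\le T$ and large $r=|x-y|$,
\cite[Theorem 1.1]{KL} bounds $p^\kappa$ below by a multiple of $tJ(r)$. It bounds
$p^\kappa$ above by a multiple of $te^{-br^\beta}$ if $\beta<1$, and of
$tr^{-d-1}e^{-br/5}$ if $\beta=1$. These bounds do not match in general, and the
case $\beta>1$ is left open there. Grzywny and Szczypkowski \cite{GS} constructed
$p^\kappa$ for every non-increasing $J$ with weak lower scaling at zero; see
\cite{CZ23,MS} for further extensions. The upper bound in \cite{GS} decays
polynomially, so it does not detect light tails. The estimates of \cite{KL,GS} hold
on bounded time intervals.

We obtain two-sided estimates for every tail and for all $t>0$. Define
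\[
r_t:=\Phi^{-1}(t),\qquad J_r(z):=J(|z|\vee r),\qquad
w(t,y):=r_t^d\,p^\kappa(t,y,y),\qquad W(t,y):=\int_0^tw(s,y)\,ds,
\]
and, for $\lambda>0$,
\[
\G_\lambda(t,x,y):=w(t,y)\,p_{\lambda t}(x-y)+W(t,y)\,(J_{r_t}*p_{\lambda t})(x-y).
\]

\begin{thm}\label{t:1}
Assume \eqref{e:kappa} and \eqref{e:S}. Let $0<\lambda_0<\kappa_0$ and
$\lambda_1>\kappa_1$. Then for all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{e:main}
c^{-1}\G_{\lambda_0}(t,x,y)\le p^\kappa(t,x,y)\le c\,\G_{\lambda_1}(t,x,y).
\end{equation}
The constant $c$ depends only on $d,a_1,\alpha_1,\kappa_0,\kappa_1,\lambda_0$ and
$\lambda_1$.
\end{thm}

There is no dilation of $x-y$ in \eqref{e:main}, so the exact rate of decay is kept.
The next theorem identifies the weights under the condition
\begin{equation}\label{e:M}
\int_{\R^d}|z|^nJ(|z|)\,dz<\infty\qquad\text{for all }n\ge2 ,
\end{equation}
which holds whenever $J(r)\le ae^{-br^\beta}$ for $r>1$, with any $\beta>0$. An
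\emph{invariant measure} is a non-zero Radon measure $m$ such that
$\int P_tf\,dm=\int f\,dm$ for all $t>0$ and all Borel $f\ge0$. We will see that
$m(y):=\int p^\kappa(t,x,y)m(dx)$ does not depend on $t$ and is a positive, finite
density of $m$.

\begin{thm}\label{t:2}
Assume \eqref{e:kappa}, \eqref{e:S} and \eqref{e:M}. Then there is an invariant
measure $m$, unique up to a constant factor. It is doubling, and
\begin{equation}\label{e:wm}
w(t,y)\asymp\frac{r_t^d\,m(y)}{m(B(y,r_t))},\qquad t>0,\ y\in\R^d .
\end{equation}
\end{thm}

\begin{corollary}\label{c:1}
Assume \eqref{e:kappa} and \eqref{e:S}, and let $\lambda_0,\lambda_1$ be as above.

(a) For every $T>0$ there is $C$ such that
\begin{equation}\label{e:short}
C^{-1}p(\lambda_0t,x-y)\le p^\kappa(t,x,y)\le Cp(\lambda_1t,x-y),
\qquad t\le T,\ x,y\in\R^d.
\end{equation}
Under \eqref{e:M}, \eqref{e:short} holds for all $t>0$ with one constant if and only
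if $m(y)\asymp1$.

(b) If $J(r)\le ae^{-br}$ for $r>1$, then for $t\le T$ and $r=|x-y|\ge1$,
\[
p^\kappa(t,x,y)\le Ct\exp\big(-br+Cr^{(d+1)/(d+3)}\big).
\]

(c) Let $J(r)\asymp r^{-d-\alpha}e^{-br^\beta}$ with $0<\alpha<2$ and $0<\beta\le1$,
and put $E:=|x-y|^\beta\wedge(|x-y|^2/t)$. Then for $t\ge1\vee(2/\kappa_0)$,
\[
\frac{C^{-1}m(y)}{m(B(y,\sqrt t))}\,e^{-CE}\le p^\kappa(t,x,y)
\le\frac{C\,m(y)}{m(B(y,\sqrt t))}\,e^{-E/C}.
\]
\end{corollary}

Part (a) includes the cases $\beta>1$ and $\alpha_1=2$, and needs no condition on
$J'$. Together with the L\'evy bound \cite[Proposition 3.1]{KL}, it contains the
upper bound of \cite[Theorem 1.1]{KL}. The lower bound of that theorem is contained
in Proposition \ref{p:pi}. Part (b) replaces the rate $b/5$ by $b$.

Our last theorem shows that neither the weights nor \eqref{e:M} can be dropped.

\begin{thm}\label{t:3}
Let $d\ge2$, and assume \eqref{e:S} and $\int|z|^2J(|z|)dz<\infty$. For every $D>1$
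there is a coefficient $\kappa$ satisfying \eqref{e:kappa}, with
$\kappa_1/\kappa_0\to1$ as $D\to d$, such that the following hold.

(a) If \eqref{e:M} holds, then $p^\kappa(t,0,0)=t^{-D/2+o(1)}$ as $t\to\infty$.

(b) If $\int|z|^nJ(|z|)dz=\infty$ for some $n\in(2,D-d)$, then there is no invariant
measure.

\noindent
Thus every $\kappa$ satisfying \eqref{e:kappa} has an invariant measure if and only
if \eqref{e:M} holds.
\end{thm}

\begin{remark}
(i) For $J$ of finite variance, constant coefficients and the central limit theorem
show that \eqref{e:main} can fail if $\lambda_0>\kappa_0$ or $\lambda_1<\kappa_1$.
We make no claim about the endpoints $\lambda_i=\kappa_i$.

(ii) The second term of $\G_\lambda$ is needed. Let
$J(r)=r^{-d-\alpha}e^{-\sqrt r}$ and take $D>d+2$ in Theorem \ref{t:3}. Then
$tw(t,0)\to0$. By Proposition \ref{p:pi}, $p^\kappa(t,x,0)\ge cW(1,0)J(|x|)$ for
$t\ge1$ and $|x|\ge r_t$. On the other hand, $p_{\lambda t}(x)/J(|x|)\to\lambda t$
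as $|x|\to\infty$; see \cite{KS}. Hence no bound
$p^\kappa(t,x,0)\le Cw(t,0)p_{\lambda t}(x)$ holds for all $t$.
\end{remark}

The weight in \eqref{e:wm} goes back to the Gaussian bounds of Escauriaza \cite{Es}
for diffusions in non-divergence form, and of Mustapha \cite{Mu} for balanced random
walks with bounded steps. The weight $W$ does not appear there. It accounts for
paths that reach $y$ by a late long jump.

Section 2 collects preliminaries. In Section 3 we compare $P_t$ with L\'evy
semigroups. Splitting off a multiple of $J$ is a device used in \cite{CZ16,KL} for
frozen coefficients; a barrier lets us apply it to variable ones. Section 4 proves a
H\"older estimate at all scales. Non-local estimates of this type have a long
history, see for instance \cite{BL,CS,SS}. We derive ours from the Krylov--Safonov
theory of diffusions, by mollifying the forward equation as in the proof of the
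superposition principle \cite{Fi}. Section 5 contains the pointwise estimates, and
Section 6 the proofs of the results above.

We write $B_r=B(0,r)$ and $U_r=|B_r|^{-1}\one_{B_r}$. Constants $c,c_i$ are positive
and depend only on $d,a_1,\alpha_1,\kappa_0,\kappa_1$ and on parameters such as
$K,\eps,\lambda_i$ named in the statement at hand. Constants $C$ may also depend on
$J,\kappa_2,\delta$ and $T$. Both $c$ and $C$ may change from line to line. Our
hypotheses are invariant under translation, so a statement about functions centred
at $0$ holds with any other centre.

\section{Preliminaries}

\subsection{Basic scaling inequalities}

The function $\Phi$ is an increasing bijection of $(0,\infty)$, and
$\Phi(R)/\Phi(r)\le(R/r)^2$ for $r\le R$. Together with \eqref{e:S} this gives
\[
(t/s)^{1/2}\le r_t/r_s\le\big(t/(a_1s)\big)^{1/\alpha_1},\qquad 0<s\le t .
\]
We use these inequalities without comment. Let
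$\sigma^2(r):=\int_{|z|\le r}|z|^2J(|z|)dz$. Then
\begin{equation}\label{e:var}
c\,r^2/\Phi(r)\le\sigma^2(r)\le r^2/\Phi(r),\qquad \|J_r\|_1\le c/\Phi(r).
\end{equation}
Indeed, for $K=(2/a_1)^{1/\alpha_1}$ we have
$2/\Phi(r)\le1/\Phi(r/K)\le K^2r^{-2}\sigma^2(r)+1/\Phi(r)$. The last bound in
\eqref{e:var} follows from $r^{d+2}J(r)\le c\,\sigma^2(r)$.

Let $\sR_r$ be the class of functions $f:\R^d\to[0,\infty)$ that are radial,
non-increasing in $|x|$, constant on $B_r$, and vanish at infinity. Thus
$J_r\in\sR_r$, and $\sR_r\subset\sR_{r'}$ for $r'\le r$. Put
\[
f^{[\rho]}(x):=f\big((|x|-\rho)^+\big).
\]
The non-empty level sets of $f\in\sR_r$ are balls of radius $R\ge r$, and those of
$f^{[\rho]}$ are the corresponding balls of radius $R+\rho$. So linear inequalities
for such functions need only be checked for indicators of balls. In this way we get
\begin{equation}\label{e:U}
U_\rho*f\le f^{[\rho]}\quad(\rho>0),\qquad
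U_\rho*f\ge2^{-d}f\quad(0<\rho\le r),\qquad f\in\sR_r .
\end{equation}

\subsection{The semigroup}

We use the following part of \cite[Theorems 1.1--1.4, case (P3)]{GS}.

\begin{thm}\label{t:GS}
Assume \eqref{e:kappa}, and assume \eqref{e:S} for $R\le1$. The closure of
$(\sL^\kappa,C_c^\infty)$ generates a conservative Feller semigroup $P_t$, whose
generator equals $\sL^\kappa$ on $C_0^2$. It has a jointly continuous density
$p^\kappa\ge0$, which satisfies the Chapman--Kolmogorov equation. For every $T>0$,
\begin{equation}\label{e:apriori}
p^\kappa(t,x,y)\le C\Big(r_t^{-d}\wedge\frac{t}{|x-y|^d\Phi(|x-y|)}\Big),
\qquad t\le T .
\end{equation}
Moreover, there is $T_0>0$ such that $p^\kappa(t,y,y)\ge C^{-1}r_t^{-d}$ for
$t\le T_0$ and $y\in\R^d$.
\end{thm}

Let $X$ be the associated Feller process. It solves the martingale problem for
$\sL^\kappa$, so its jumps have compensator $\kappa(X_{s-},z)J(|z|)\,dz\,ds$. This is
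the L\'evy system formula; see \cite[Theorem II.2.42]{JS}. If
$\varphi\in C_c^\infty(B_1)$, then
$|\sL^\kappa[\varphi((\cdot-x)/\rho)]|\le c/\Phi(\rho)$. Taking $\varphi(0)=1$ in
Dynkin's formula gives Pruitt's bound for the exit time from a ball:
\begin{equation}\label{e:exit}
\bP_x(\tau_{B(x,\rho)}\le t)\le c\,t/\Phi(\rho).
\end{equation}

\begin{lemma}\label{l:duh}
Let $f\ge0$ be bounded and Borel.

(a) Let $j$ be even and integrable, with $0\le j(z)\le\frac{\kappa_0}2J(|z|)$. Let
$\widetilde P_t$ be the semigroup of the coefficient
$\widetilde\kappa(x,z)=\kappa(x,z)-j(z)/J(|z|)$, where $0/0:=0$. This coefficient
satisfies \eqref{e:kappa} with $\kappa_0/2$ in place of $\kappa_0$, and
\[
P_tf\ge e^{-t\|j\|_1}\int_0^t\widetilde P_{t-s}(j*P_sf)\,ds .
\]

(b) Let $Q_t$ be the semigroup obtained on replacing $J$ by $J\one_{(0,1]}$. Then
$Q_tf\le e^{\kappa_1t/\Phi(1)}P_tf$.
\end{lemma}

\begin{proof}
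By \eqref{e:var}, the scale function of $J\one_{(0,1]}$ is comparable to $\Phi$ on
$(0,1]$, so Theorem \ref{t:GS} provides $Q_t$. In both cases
$\sL^\kappa+A=\sL'+\mathcal B$ on the common core $C_c^\infty$, where $\sL'$
generates $P'_t=\widetilde P_t$ or $Q_t$, and $\mathcal B$ is a bounded positive
operator on $C_0$. In (a), $A=\|j\|_1$ and $\mathcal Bf=j*f$. In (b),
$A=\kappa_1/\Phi(1)$ and
\[
\mathcal Bf(x)=\int_{|z|>1}f(x+z)\kappa(x,z)J(|z|)dz
+\Big(A-\int_{|z|>1}\kappa(x,z)J(|z|)dz\Big)f(x).
\]
Duhamel's formula $e^{At}P_t=P'_t+\int_0^te^{As}P'_{t-s}\mathcal BP_s\,ds$ gives
both claims for $f\in C_0$. They are inequalities between measures, so they extend
to Borel $f$.
\end{proof}

\section{Comparison with L\'evy processes}

Let $Z$ be the L\'evy process with density $p_t$. The function $p_t$ is radial and
non-increasing \cite{Wa}.

\begin{lemma}\label{l:levy}
Let $K\ge1$. For all $t>0$ we have $p_t(x)\le c\,r_t^{-d}$ on $\R^d$, and
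$p_t(x)\ge c^{-1}r_t^{-d}$ for $|x|\le Kr_t$. Consequently, for $0<\lambda<\lambda'$,
\begin{equation}\label{e:pU}
c^{-1}p_{\lambda t}\le U_{r_t}*p_{\lambda t}\le c\,p_{\lambda't}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:var}, the characteristic exponent of $Z$ is at least
$c|\xi|^2\sigma^2(1/|\xi|)\ge c/\Phi(1/|\xi|)$. Fourier inversion and \eqref{e:S}
give the upper bound.

Let $r=r_t$. Remove from $Z$ all jumps larger than $r$, and let $rZ'$ be the first
coordinate of the resulting process at time $t$. By \eqref{e:var},
\[
\Lambda(\xi):=\log\E e^{\xi Z'}=t\int_{|z|\le r}(\cosh(\xi z_1/r)-1)J(|z|)dz
\in[c\xi^2,\cosh\xi].
\]
The Paley--Zygmund inequality gives
$\bP(e^{\xi Z'}\ge\frac12e^{\Lambda(\xi)})\ge\frac14e^{-\cosh2\xi}$. Taking $\xi$
large, we get $\bP(Z'\ge K)\ge c$. With probability at least $e^{-1}$, and
independently of $Z'$, no jump has been removed. Hence $\bP(|Z_t|\ge Kr)\ge c_1$. By
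\eqref{e:exit} there is $K'$ such that $\bP(Kr\le|Z_t|\le K'r)\ge c_1/2$. The lower
bound follows by monotonicity.

It follows that $U_r\le c\,p_{(\lambda'-\lambda)t}$, which gives the right half of
\eqref{e:pU}. Also $f(x):=p_{\lambda t}(|x|\vee r)$ belongs to $\sR_r$ and satisfies
$f\le p_{\lambda t}\le cf$. So \eqref{e:U} gives the left half.
\end{proof}

\begin{lemma}\label{l:bar}
Let $r=r_t$ and $K_0=\sqrt{1+\kappa_1}$. Then
\begin{equation}\label{e:bar}
p_{\kappa_0t}*\one_{B_{r/2}}\le c\,P_t\one_{B_{K_0r}},\qquad
P_t\one_{B_{r/2}}\le c\,p_{\kappa_1t}*\one_{B_{K_0r}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(q)=(q^+)^3$. For $0\le s\le t$ put
\[
q=q(s,x):=1+\kappa_1s/t-|x|^2/r^2,\qquad \phi_s(x):=e^{\kappa_1s/t}H(q).
\]
By convexity, the second difference of $H(q(s,\cdot))$ with step $z$ is at least
$-2H'(q)|z|^2/r^2$. By positivity, it is at least $-2H(q)$. Hence, for every even
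function $k(z)$ with $0\le k\le\kappa_1$,
\begin{equation}\label{e:sub}
\sL^k\phi_s\ge-\frac{\kappa_1}{\Phi(r)}e^{\kappa_1s/t}(H+H')(q)=-\partial_s\phi_s .
\end{equation}
Let $V_s=p_{\kappa_0(t-s)}*\phi_s\in C_0^2$, with $V_t=\phi_t$. Fix $x$ and put
$k(z)=\kappa(x,z)-\kappa_0$. Since $\sL^k$ commutes with convolutions,
\[
(\partial_s+\sL^\kappa)V_s(x)
=p_{\kappa_0(t-s)}*(\partial_s\phi_s+\sL^k\phi_s)(x)\ge0 .
\]
So $P_sV_s$ increases in $s$, and $p_{\kappa_0t}*\phi_0\le P_t\phi_t$.

Now let $V_s=p_{\kappa_1(t-s)}*\phi_{t-s}$ and $k(z)=\kappa_1-\kappa(x,z)$. The same
computation and \eqref{e:sub} give $(\partial_s+\sL^\kappa)V_s\le0$. Hence
$P_t\phi_0\le p_{\kappa_1t}*\phi_t$. Finally, $\phi_0\ge\frac14\one_{B_{r/2}}$ and
$\phi_t\le c\one_{B_{K_0r}}$.
\end{proof}

\begin{lemma}\label{l:ball}
Let $K\ge1$.

(a) If $|x-y|\le Kr_t$, then $\bP_x(X_t\in B(y,r_t/K))\ge c$.

(b) If $f\in\sR_r$ and $0\le s\le\Phi(r)$, then $P_sf\ge cf$.

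(c) If $f\in\sR_r$ and $K^{-1}\le s/\Phi(r)\le K$, then $P_sf\ge cf^{[Kr]}$.
\end{lemma}

\begin{proof}
Lemmas \ref{l:levy} and \ref{l:bar} give $\bP_x(X_s\in B(y,K_0r_s))\ge c(K')$
whenever $|x-y|\le K'r_s$. Apply this first with $s=(1-\eps)t$ and then with
$s=\eps t$, where $\eps=(2KK_0)^{-2}$. Since $K_0r_{\eps t}\le r_t/K$, the Markov
property gives (a).

For (b) and (c), let $f$ be the indicator of a ball of radius $R\ge r$. If
$|x|\le R$ and $r_s\le r$, this ball contains a ball of radius $r_s$ centred within
distance $r_s$ of $x$. If $|x|\le R+Kr$, it contains a ball of radius $r$ centred
within distance $(K+1)r$ of $x$. Now apply (a).
\end{proof}

\begin{prop}\label{p:comp}
Let $0<\lambda_0<\kappa_0$ and $\lambda_1>\kappa_1$. For $t>0$ and $f\in\sR_{r_t}$,
\[
c^{-1}p_{\lambda_0t}*f\le P_tf\le P_tf^{[r_t]}\le c\,p_{\lambda_1t}*f .
\]
\end{prop}

\begin{proof}
Centre \eqref{e:bar} at $y$, integrate against $f(y)dy$ and use \eqref{e:U}. For
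$s>0$ and $f\in\sR_{r_s}$ this gives
\[
p_{\kappa_0s}*f\le c\,P_sf^{[K_0r_s]},\qquad
P_sf\le c\,p_{\kappa_1s}*f^{[K_0r_s]} .
\]
With $s=\lambda_0t/\kappa_0$, Lemma \ref{l:ball}(c) yields
$P_tf=P_sP_{t-s}f\ge cP_sf^{[K_0r_t]}\ge c\,p_{\lambda_0t}*f$. Next,
$P_tf^{[r_t]}\le c\,p_{\kappa_1t}*f^{[(1+K_0)r_t]}$. By Lemma \ref{l:ball}(c) for the
coefficient $1$, we have $f^{[(1+K_0)r_t]}\le c\,p_{(\lambda_1-\kappa_1)t}*f$.
\end{proof}

\begin{lemma}\label{l:jump}
If $f\ge0$ is bounded and Borel and $t\le\Phi(r)$, then
$P_tf\ge c\int_0^tJ_r*P_sf\,ds$.
\end{lemma}

\begin{proof}
Use Lemma \ref{l:duh}(a) with $j=\frac{\kappa_0}2J_r$. By \eqref{e:var},
$t\|j\|_1\le c$. Lemma \ref{l:ball}(b), applied to $\widetilde P$ and to the
translates of $J_r$, gives $\widetilde P_{t-s}(J_r*v)\ge cJ_r*v$ for every $v\ge0$.
\end{proof}

\section{H\"older continuity at all scales}

We need two results on diffusions.

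\smallskip
\noindent\emph{Superposition principle} \cite[Theorem 2.6]{Fi}. Let
$\mathfrak a(s,v)$ be a bounded Borel field of non-negative symmetric matrices. Let
$\varrho_s$, $0\le s\le4$, be probability densities such that
\begin{equation}\label{e:FP}
\int\varphi\varrho_s=\int\varphi\varrho_0
+\int_0^s\!\!\int\tr(\mathfrak a(s',v)D^2\varphi(v))\varrho_{s'}(v)\,dv\,ds',
\qquad\varphi\in C_c^\infty .
\end{equation}
Then some weak solution of $dY_s=\sqrt{2\mathfrak a(s,Y_s)}\,d\beta_s$, with $\beta$
a Brownian motion, has the one-dimensional marginals $\varrho_s$.

\smallskip
\noindent\emph{Occupation estimate} \cite[Theorem 3.5]{Kr}, with zero drift. Let
$dY_s=\Sigma_sd\beta_s$, where $\Sigma_s$ is adapted and symmetric with eigenvalues
in $[\vartheta,1/\vartheta]$, and let $|Y_0|<R/2$. If
$\Gamma\subset[R^2,2R^2)\times B_R$ is Borel and $|\Gamma|\ge qR^2|B_R|$, then
$\E\int\one_\Gamma(s,Y_s)ds\ge c(d,\vartheta,R,q)>0$.

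\smallskip
The estimate is stated in \cite{Kr} for $d\ge2$; for $d=1$ one adds an independent
Brownian coordinate. For $R\ge1$, a linear change of time turns it into
\begin{equation}\label{e:Kr}
\E\int\one_\Gamma(s,Y_s)ds\ge c(d,\vartheta,R)\quad\text{if }
\Gamma\subset(s_0,s_0+1)\times B_1,\ \ |\Gamma|\ge\tfrac12|B_1|,\ \ s_0\in[1,3].
\end{equation}

\begin{lemma}\label{l:growth}
Let $t=\Phi(r)$ and let $f\ge0$ be bounded and Borel. Suppose that $P_sf(z)\ge1$ on
a subset of $(0,t)\times B(x_0,r)$ of at least half its measure. Then
$P_sf(x)\ge c$ on $[3t,4t]\times B(x_0,r)$.
\end{lemma}

\begin{proof}
Replacing $J$ by $tr^dJ(r\,\cdot)$ and $\kappa$ by $\kappa(x_0+r\,\cdot,r\,\cdot)$
preserves $a_1,\alpha_1,\kappa_0,\kappa_1$. So we may assume that $x_0=0$ and
$r=t=1$. Then $\sigma^2:=\sigma^2(1)\in[c,1]$. Put
$\Gamma_s=\{z\in B_1:P_sf(z)\ge1\}$, and fix $x\in B_1$.

\emph{Step 1: a mollifier.} Let $\eps\in(0,1)$ be small. Let $\ell$ be the largest
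number in $\{1,\frac12,\frac14,\dots\}$ with $\ell^dJ(\ell)\ge\eps$. If there were
none, then $J(\rho)\le2^d\eps\rho^{-d}$ on $(0,1]$ and $\sigma^2\le c\eps$, which is
false for small $\eps$. The same bound on $J$ holds on $(2\ell,1]$. Hence, for small
$\eps$,
\begin{equation}\label{e:ell}
\int_{2\ell<|z|\le1}|z|^2J(|z|)dz\le c_0\eps\sigma^2\le\sigma^2/2 .
\end{equation}
Let $\varpi$ be the law of $\theta z$ under the probability measure
$\sigma^{-2}(1-|\theta|)|z|^2J(|z|)\,d\theta\,dz$ on $[-1,1]\times\overline B_1$. Let
$\eta_0$ be the probability density proportional to $e^{-|v|/\ell}$, and put
\[
\eta:=\sum_{n\ge0}2^{-n-1}\varpi^{*n}*\eta_0 .
\]
Then $\eta$ is an even probability density, and
\begin{equation}\label{e:eta}
\varpi*\eta\le2\eta,\qquad \eta\le c\ell^{-d},\qquad
\eta(v+v')\ge e^{-2}\eta(v)\quad\text{for }|v'|\le2\ell .
\end{equation}
It is the law of $\xi_0+\xi_1+\dots+\xi_{\mathsf n}$, where the variables are
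independent, $\E|\xi_0|=d\ell$, $\E\mathsf n=1$, and $\xi_i$ has law $\varpi$ for
$i\ge1$. So its first absolute moment is at most $d+1$. By \eqref{e:ell}, the
probability that $|\xi_i|>2\ell$ for some $1\le i\le\mathsf n$ is at most $c_0\eps$.
Off this event the sum is bounded by $|\xi_0|+2\ell\mathsf n$. Therefore
\begin{equation}\label{e:etatail}
\int_{|v|\ge L\ell}\eta(v)\,dv\le c_0\eps+(d+2)/L,\qquad L\ge1 .
\end{equation}

\emph{Step 2: reduction to a diffusion.} Apply Lemma \ref{l:duh}(a) with
$j=\frac{\kappa_0}2\eps\ell^{-d}\one_{B_\ell}$ to obtain $\widetilde\kappa$ and
$\widetilde P_s$. Let $Q_s$ be the semigroup of $\widetilde\kappa$ and
$J\one_{(0,1]}$, and let $\sL'$ be its generator. Taylor's formula
$\delta_h(x';z)=\int_{-1}^1(1-|\theta|)D^2h(x'+\theta z)[z,z]\,d\theta$ shows that,
for $\varphi\in C_c^\infty$,
\[
\sL'(\eta*\varphi)(x')=\int\tr\big(A(x',v)D^2\varphi(v)\big)\,dv,
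\]
where
\[
A(x',v):=\frac12\int_{|z|\le1}\int_{-1}^1(1-|\theta|)\,(z\otimes z)\,
\eta(x'+\theta z-v)\,\widetilde\kappa(x',z)J(|z|)\,d\theta\,dz .
\]
The first inequality in \eqref{e:eta} bounds the trace of $A$. For a lower bound we
keep only $|z|\le2\ell$, and use the last inequality in \eqref{e:eta}, \eqref{e:ell}
and rotational symmetry. We get
\[
\frac{\kappa_0\sigma^2}{8e^2d}\,\eta(x'-v)\,I\le A(x',v)\le\kappa_1\,\eta(x'-v)\,I .
\]
Now define
\[
\varrho_s(v):=\int\eta(x'-v)\,Q_s(x,dx'),\qquad
\mathfrak a(s,v):=\frac1{\varrho_s(v)}\int A(x',v)\,Q_s(x,dx').
\]
Since $\eta*\varphi\in C_0^2$ and $\int\varphi\varrho_s=Q_s(\eta*\varphi)(x)$,
equation \eqref{e:FP} holds. The ellipticity bounds of $\mathfrak a$ do not depend
on $\eps$ or $\ell$. Let $Y$ be a diffusion with marginals $\varrho_s$. As
$\E|Y_0|\le d+2$, we have $\bP(|Y_0|<2(d+2))\ge\frac12$. We condition on $Y_0$ and
use \eqref{e:Kr} with $R=4(d+2)$. For every $s_1\in[2,4]$ this gives
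\begin{equation}\label{e:occ}
\int_0^1Q_{s_1-s}(\eta*\one_{\Gamma_s})(x)\,ds
=\E\int_0^1\one_{\Gamma_s}(Y_{s_1-s})\,ds\ge c_1,
\end{equation}
with $c_1$ independent of $\eps$.

\emph{Step 3: removal of the mollifier.} Fix $\eps$ and $L$ so that the right side of
\eqref{e:etatail} is at most $c_1/2$. Then
$\eta*\one_{\Gamma_s}\le c_1/2+c\,U_{L\ell}*\one_{\Gamma_s}$. By \eqref{e:occ} and
Lemma \ref{l:duh}(b),
\[
\int_0^1\widetilde P_{s_1-s}(U_{L\ell}*\one_{\Gamma_s})(x)\,ds\ge c .
\]
By Lemma \ref{l:ball}(c),
$\widetilde P_{\Phi(\ell)}(U_\ell*\one_{\Gamma_s})\ge c\,U_{L\ell}*\one_{\Gamma_s}$.
Given $s_2\in[3,4]$, take $s_1=s_2-\Phi(\ell)\in[2,4]$. Lemma \ref{l:duh}(a) now
yields
\[
P_{s_2}f(x)\ge c\int_0^1\widetilde P_{s_2-s}(U_\ell*\one_{\Gamma_s})(x)\,ds\ge c .
\qedhere
\]
\end{proof}

\begin{prop}\label{p:holder}
There is $\gamma=\gamma(d,a_1,\alpha_1,\kappa_0,\kappa_1)>0$ such that for all
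bounded Borel $f$, all $t>0$ and all $x,x'\in\R^d$,
\[
|P_tf(x)-P_tf(x')|\le c\,(|x-x'|/r_t)^\gamma\|f\|_\infty .
\]
\end{prop}

\begin{proof}
Let $\|f\|_\infty\le1$ and $v(s,z)=P_sf(z)$. Let $\omega(\rho)\le2$ be the
oscillation of $v$ on
\[
\mathcal C(\rho):=[(t-\Phi(\rho))^+,t]\times B(x,\rho).
\]
Let $K\ge2$ satisfy $a_1K^{\alpha_1}\ge4$, and define $\rho_0$ by
$4\Phi(\rho_0)=t$. Take $\rho\le\rho_0$, and put $t_1=t-4\Phi(\rho)$ and
$I=\inf_{\mathcal C(K\rho)}v$. Replacing $f$ by $-f$ if necessary, we may assume
that $v\ge I+\omega(K\rho)/2$ on at least half of
$(t_1,t_1+\Phi(\rho))\times B(x,\rho)$.

Put $f_\pm=(v(t_1,\cdot)-I)^\pm$, so that
$v(s,\cdot)-I=P_{s-t_1}f_+-P_{s-t_1}f_-$ for $s\ge t_1$. Since
$P_{s-t_1}f_+\ge v(s,\cdot)-I$, Lemma \ref{l:growth} gives
$P_{s-t_1}f_+(z)\ge c_1\omega(K\rho)$ for $(s,z)\in\mathcal C(\rho)$, with some
$c_1\in(0,1)$. The function $f_-$ vanishes on $B(x,K\rho)$ and is at most
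$\omega(K^{i+1}\rho)$ on $B(x,K^{i+1}\rho)$. Hence \eqref{e:exit} and \eqref{e:S}
give
\[
\omega(\rho)\le(1-c_1)\,\omega(K\rho)
+c_2\sum_{i\ge1}K^{-i\alpha_1}\omega(K^{i+1}\rho),
\]
where $c_1$ and $c_2$ do not depend on $K$. Choose $K$ large and then $\gamma$
small, so that
\[
(1-c_1)K^\gamma+c_2\sum_{i\ge1}K^{-i\alpha_1+(i+1)\gamma}\le1 .
\]
The bound $\omega(K^{-n}\rho_0)\le2K^{-n\gamma}$ is trivial for $n\le0$ and follows
by induction for $n\ge1$. Since $\rho_0\ge c\,r_t$, the proof is complete.
\end{proof}

\section{Estimates of $p^\kappa(t,x,y)$}

In this section $y=0$. We write $w(t)=w(t,0)$, $W(t)=W(t,0)$ and
\begin{gather*}
u(t,x):=p^\kappa(t,x,0),\qquad g(t):=\sup_xu(t,x),\\
F(r):=\sup_{s>0,\ |x|\ge r}u(s,x),\qquad
M(r):=\int_0^{\Phi(r)}\!\!\int_{B_r}u(s,z)\,dz\,ds .
\end{gather*}
Since $u(t+s,\cdot)=P_su(t,\cdot)$, the function $g$ is non-increasing. By
\eqref{e:apriori},
\begin{equation}\label{e:qual}
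g(t)\le Ct^{-d/\alpha_1}\ \ (t\le1),\qquad F(r)\le Cr^{-d}\ \ (r\le1),\qquad
\lim_{s\downarrow0}\sup_{|x|\ge r}u(s,x)=0 .
\end{equation}
These bounds are used only qualitatively, so $\kappa_2$ and $\delta$ do not enter
our constants.

We record two consequences of the previous sections. Applying Lemma \ref{l:jump} to
$f=u(\eps,\cdot)$ at time $t-\eps$, and letting $\eps\downarrow0$, we get
\begin{equation}\label{e:ujump}
u(t,\cdot)\ge c\int_0^tJ_r*u(s,\cdot)\,ds,\qquad t\le\Phi(r).
\end{equation}
Next, suppose that $u(t,x_0)\ge\theta g(t/2)$ for some $\theta>0$. Proposition
\ref{p:holder}, applied to $u(t/2,\cdot)$, shows that
$u(t,\cdot)\ge\theta g(t/2)/2$ on $B(x_0,c(\theta)r_t)$. By Lemma \ref{l:ball}(a),
for every $K\ge1$,
\begin{equation}\label{e:spread}
u(t,x_0)\ge\theta g(t/2)\quad\Longrightarrow\quad
u(2t,\cdot)\ge c(\theta,K)\,g(t/2)\ \text{ on }B(x_0,Kr_{2t}).
\end{equation}

The choice of a maximal scale in the next proof is borrowed from proofs of the
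backward Harnack inequality; see \cite{FS}.

\begin{lemma}\label{l:doub}
For all $t>0$ we have $g(t)\le c\,g(2t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:ball}(a), there is $c_0\in(0,1)$ such that
$P_s\one_{B(x_0,r_s)}\ge c_0$ on $B(x_0,r_{2s})$ for all $s$ and $x_0$. Fix
$N>d/\alpha_1$ with $2^Nc_0\ge1$. We may assume that $g(t)>0$. By \eqref{e:qual},
the sequence $2^{-kN}g(2^{-k}t)$, $k\ge0$, attains its maximum at some $k$. For
$t_0=2^{-k}t$ we then have
\[
g(t_0/2)\le2^Ng(t_0),\qquad g(t_0)\ge2^{kN}g(t).
\]
Choose $x_0$ with $u(t_0,x_0)\ge g(t_0)/2\ge2^{-N-1}g(t_0/2)$. By \eqref{e:spread},
$u(2t_0,\cdot)\ge c\,g(t_0)$ on $B(x_0,r_{2t_0})$. Doubling the time $k$ more times
gives $g(2t)\ge c\,c_0^kg(t_0)\ge c\,g(t)$.
\end{proof}

\begin{lemma}\label{l:entr}
Let $\tau=\inf\{s\ge0:X_s\in B_{2r}\}$. For $|x|\ge2r$ and $0<t\le\Phi(r)$,
\begin{align}
u(t,x)&\le F(r)\,\bP_x(\tau<t)+\kappa_1M(r)\sup_{s\le t}P_sJ_r^{[r]}(x)
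\label{e:entr1}\\
&\le F(r)\,\bP_x(\tau<t)+c\,u(\Phi(r),0).\label{e:entr2}
\end{align}
\end{lemma}

\begin{proof}
The process $u(t-s,X_s)$, $s\le t-\eps$, is a bounded right-continuous martingale.
Stop it at $\tau$ and let $\eps\downarrow0$. By the last property in \eqref{e:qual},
\[
u(t,x)=\E_x[u(t-\tau,X_\tau);\ \tau<t].
\]
The event $\{|X_\tau|\ge r\}$ contributes at most $F(r)\bP_x(\tau<t)$. On its
complement, $X$ jumps at time $\tau$ from $B_{2r}^c$ into $B_r$. For $|x'|\ge2r$ and
$|z|<r$ we have $J(|z-x'|)\le J_r^{[r]}(x')$. By the L\'evy system formula, the
contribution of the complement is at most
\[
\kappa_1\int_0^tP_sJ_r^{[r]}(x)\int_{B_r}u(t-s,z)\,dz\,ds .
\]
This proves \eqref{e:entr1}. Finally, $J_r^{[r]}\le J(r)$, and
$J(r)M(r)\le c\,u(\Phi(r),0)$ by \eqref{e:ujump}.
\end{proof}

\begin{lemma}\label{l:near}
Let $K\ge1$. For all $r,t>0$:

(a) $F(r)\le c\,g(\Phi(r))$;

(b) $u(t,x)\ge c\,g(t)$ for $|x|\le Kr_t$, and in particular
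$w(t)\asymp r_t^dg(t)$;

(c) $M(r_t)\le c\,W(t)$ and $W(2t)\le c\,W(t)$.
\end{lemma}

\begin{proof}
(a) Let $\theta\in(0,1)$ and $|x|\ge4r$. For $s\le\theta\Phi(r)$ we use
\eqref{e:entr2} and \eqref{e:exit}. For larger $s$ we use
$u(s,x)\le g(\theta\Phi(r))$ and Lemma \ref{l:doub}. We obtain
\[
F(4r)\le c_1\theta F(r)+c(\theta)\,g(\Phi(r)).
\]
By Lemma \ref{l:doub}, $g(\Phi(r/4))\le c_2g(\Phi(r))$. Fix $\theta$ with
$c_1\theta\le\frac12\min(c_2^{-1},4^{-d})$ and iterate. The remainder
$(c_1\theta)^{k+1}F(4^{-k}r)$ tends to zero by \eqref{e:qual}. Hence
$F(4r)\le c\,g(\Phi(r))\le c\,g(\Phi(4r))$.

(b) Let $L\ge4$ and $|x|\ge Lr_t$. By \eqref{e:entr2} with $r=r_t$, part (a) and
\eqref{e:exit},
\[
u(t,x)\le cL^{-\alpha_1}g(t)+c\,u(t,0).
\]
Fix $L$ so that the first term is at most $g(t)/2$. Then either the supremum of
$u(t,\cdot)$ over $B_{Lr_t}$ equals $g(t)$, or $u(t,0)\ge c\,g(t)$. In both cases
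$u(t,x_0)\ge c\,g(t)\ge c\,g(t/2)$ for some $x_0\in B_{Lr_t}$. By \eqref{e:spread},
$u(2t,x)\ge c\,g(2t)$ for $|x|\le Kr_{2t}$. Now replace $2t$ by $t$.

(c) By (a), $u(s,z)\le c\,g(s\vee\Phi(|z|))$. Let $t_k=2^{-k}t$. The set of $(s,z)$
with $s\vee\Phi(|z|)<t_k$ has measure $c\,t_kr_{t_k}^d$. By Lemma \ref{l:doub} and
(b),
\[
M(r_t)\le c\sum_{k\ge0}t_kr_{t_k}^dg(t_{k+1})
\le c\sum_{k\ge0}\int_{t_{k+1}}^{t_k}w(s)\,ds=c\,W(t).
\]
Also $w(2s)\le c\,w(s)$ by (b), which gives $W(2t)\le c\,W(t)$.
\end{proof}

\begin{prop}\label{p:pi}
Put $\pi_t:=g(t)\one_{B_{r_t}}+W(t)J_{r_t}\in\sR_{r_t}$, and let $\eps\in(0,1]$.
Then for all $t>0$,
\[
u(\eps t,\cdot)\ge c\,\pi_t,\qquad u(t,\cdot)\le c\,P_t\pi_t^{[r_t]} .
\]
\end{prop}

\begin{proof}
Let $r=r_t$. By Lemma \ref{l:near}(b), $u(\eps t,\cdot)\ge c\,g(t)$ on $B_r$, and
$u(s,\cdot)\ge c\,w(s)U_{r_s}$ for all $s$. So \eqref{e:ujump}, \eqref{e:U} and
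Lemma \ref{l:near}(c) give
\[
u(\eps t,\cdot)\ge c\int_0^{\eps t}w(s)\,J_r*U_{r_s}\,ds
\ge c\,W(\eps t)J_r\ge c\,W(t)J_r .
\]

For the upper bound, note that $\pi_t^{[r]}=g(t)\one_{B_{2r}}+W(t)J_r^{[r]}$. By
Lemma \ref{l:ball}(b), $P_s\one_{B_{2r}}=P_s\one_{\overline B_{2r}}\ge c$ on
$\overline B_{2r}$ for $0<s\le t$. This settles the case $|x|<2r$. By the strong
Markov property, it also gives $\bP_x(\tau<t)\le c\,P_t\one_{B_{2r}}(x)$. The same
lemma gives $P_sJ_r^{[r]}\le c\,P_sP_{t-s}J_r^{[r]}=c\,P_tJ_r^{[r]}$ for $s\le t$.
For $|x|\ge2r$ we insert these two bounds and Lemma \ref{l:near}(a),(c) into
\eqref{e:entr1}.
\end{proof}

\section{Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}}

\begin{proof}[Proof of Theorem \ref{t:1}]
We may take $y=0$. Choose $\eps\in(0,1)$ with $\lambda_0/(1-\eps)<\kappa_0$, and
choose $\lambda\in(\kappa_1,\lambda_1)$. Since
$u(t,\cdot)=P_{(1-\eps)t}u(\eps t,\cdot)$, Propositions \ref{p:pi} and \ref{p:comp}
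give
\begin{equation}\label{e:conv}
c^{-1}p_{\lambda_0t}*\pi_t\le u(t,\cdot)\le c\,p_{\lambda t}*\pi_t .
\end{equation}
By Lemma \ref{l:near}(b), $\pi_t\asymp w(t)U_{r_t}+W(t)J_{r_t}$. We apply
\eqref{e:pU} to the first term. For the second, Lemma \ref{l:ball}(c) with the
coefficient $1$ gives $p_{\lambda t}*J_{r_t}\le c\,p_{\lambda_1t}*J_{r_t}$.
\end{proof}

From now on $g(t,y):=\sup_xp^\kappa(t,x,y)$. By Theorem \ref{t:GS} and Lemmas
\ref{l:doub} and \ref{l:near}(b), there is $N$ such that, uniformly in $y$,
\begin{equation}\label{e:w1}
w(t,y)\asymp1\quad(t\le T),\qquad C^{-1}t^{-N}\le g(t,y)\le C\quad(t\ge1).
\end{equation}

\begin{lemma}\label{l:m}
Let $m$ be an invariant measure. Then $m$ is doubling, and
$m(y)=\int p^\kappa(t,x,y)m(dx)$ is a positive, finite density of $m$ that does not
depend on $t$. Moreover, for all $t>0$ and $y\in\R^d$,
\begin{equation}\label{e:m}
m(y)\asymp g(t,y)\,m(B(y,r_t))+W(t,y)\int J_{r_t}(x-y)\,m(dx).
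\end{equation}
\end{lemma}

\begin{proof}
Invariance and the Chapman--Kolmogorov equation show that $m(y)$ is a density of $m$
and is independent of $t$. Integrating Lemma \ref{l:ball}(c) against $m$, we get
\begin{equation}\label{e:mdoub}
\int f^{[r]}(x-y)\,m(dx)\le c\int f(x-y)\,m(dx),\qquad f\in\sR_r .
\end{equation}
So $m$ is doubling, and it charges every ball. Integrating Proposition \ref{p:pi}
against $m$ and using \eqref{e:mdoub} gives \eqref{e:m}; in particular $m(y)>0$. The
integral in \eqref{e:m} is finite for almost every $y$, because $m(y)$ is. By
\eqref{e:mdoub} it is then finite for every $y$, and so is $m(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
\emph{Existence.} Let $G(t)=\|P_t\one_{B_1}\|_\infty$, which is non-increasing. For
$t\ge1$ and $y\in B_1$, Lemmas \ref{l:doub} and \ref{l:near}(b) give
$g(t/2,y)\le Cp^\kappa(t,0,y)$. Hence $G(t/2)\le CP_t\one_{B_1}(0)$. Iterating Lemma
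\ref{l:ball}(c), we find $N'$ such that for each $R\ge1$ there is $s$ with
$\one_{B_R}\le CR^{N'}P_s\one_{B_1}$. Therefore
\begin{equation}\label{e:G}
\|P_{t/2}\one_{B_R}\|_\infty\le CR^{N'}P_t\one_{B_1}(0),\qquad t,R\ge1 .
\end{equation}
The measures $m_t(dy):=p^\kappa(t,0,y)dy/P_t\one_{B_1}(0)$ thus satisfy
$m_t(B_1)=1$ and $m_t(B_R)\le CR^{N'}$. Along a sequence $t\to\infty$ they converge
vaguely to a non-zero Radon measure $m$.

Let $f\in C_c$ and $s>0$. By Proposition \ref{p:holder},
\[
|P_{t+s}f(0)-P_tf(0)|\le\E_0|P_tf(X_s)-P_tf(0)|
\le c\,\|P_{t/2}f\|_\infty\,\E_0\big[1\wedge(|X_s|/r_{t/2})^\gamma\big].
\]
With \eqref{e:G}, this gives $\int P_sf\,dm_t-\int f\,dm_t\to0$. The function $P_sf$
is continuous. By Proposition \ref{p:comp} it is bounded by a multiple of
$p_{\lambda_1s}*\one_{B_R}$ for some $R$. By \eqref{e:M}, $Z$ has all moments, so
$P_sf$ decays faster than any power. We may therefore pass to the limit, and obtain
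$\int P_sf\,dm=\int f\,dm$. Thus $m$ is invariant.

\emph{Proof of \eqref{e:wm}.} Let $m$ be any invariant measure and let $t\ge1$, so
that $r_t\asymp\sqrt t$. By \eqref{e:M} and monotonicity, $J$ decays faster than any
power. By doubling, for every large $n$,
\[
\int J_{r_t}(x-y)\,m(dx)\le\sum_{k\ge0}J(2^kr_t)\,m(B(y,2^{k+1}r_t))
\le C_nt^{-n}m(B(y,r_t)).
\]
By \eqref{e:w1}, $W(t,y)\le Ct^{1+d/2+N}g(t,y)$. So the first term in \eqref{e:m}
dominates, which proves \eqref{e:wm} for $t\ge1$. Taking $t=1$ gives
$m(y)\asymp m(B(y,r_1))$. Hence $m(y)\asymp m(y')$ for $|y-y'|\le r_1$, and both
sides of \eqref{e:wm} are comparable to $1$ for $t\le1$.

\emph{Uniqueness.} Let $m$ and $m'$ be invariant. Given $y$, choose $t$ with
$r_t\ge|y|$. By \eqref{e:wm} and doubling,
\[
\frac{m(y)}{m'(y)}\asymp\frac{m(B(y,r_t))}{m'(B(y,r_t))}
\asymp\frac{m(B_{r_t})}{m'(B_{r_t})}\asymp\frac{m(0)}{m'(0)} .
\]
So the ratio of any two invariant densities has a positive infimum. Let
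$\lambda=\inf_y m(y)/m'(y)$. If $m-\lambda m'$ were non-zero, it would be an
invariant measure whose ratio to $m'$ has infimum zero. Hence $m=\lambda m'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
(a) Proposition \ref{p:pi} for the coefficient $1$ and Lemma \ref{l:levy} give
\begin{equation}\label{e:pJ}
U_{r_t}+tJ_{r_t}\le c\,p_{\eps t},\qquad \eps\in(0,1].
\end{equation}
Suppose that $w(s,y)\asymp1$ for $s\le t$. Then $\pi_t\le Cp_{\eps t}$. We use
\eqref{e:conv} with $\lambda=\lambda_1-\eps>\kappa_1$ to get the upper bound in
\eqref{e:short}. The lower bound is immediate from Theorem \ref{t:1}. By
\eqref{e:w1}, this covers $t\le T$. If $m(y)\asymp1$, it covers all $t$, by
\eqref{e:wm}. Conversely, \eqref{e:short} for all $t$ implies $w\asymp1$. Then
\eqref{e:wm} and doubling give $m(y)\asymp r^{-d}m(B_r)\asymp m(0)$ for $r\ge|y|$.

(b) By (a), it suffices to estimate $p_t(x)$ for $r=|x|\ge1$ and bounded $t$. Put
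$\eps=\frac b2r^{-2/(d+3)}$ and $\xi=b-\eps$. For $\rho\ge1$, the mean of
$\cosh(\xi z_1)$ over the sphere $|z|=\rho$ is at most
$C\rho^{-(d-1)/2}e^{\xi\rho}$. Hence
\[
\Lambda:=\int(\cosh(\xi z_1)-1)J(|z|)dz\le C\eps^{-(d+1)/2}\le Cr^{(d+1)/(d+3)} .
\]
Let $Z^1$ be the first coordinate of $Z$. By monotonicity of $p_t$ and Chebyshev's
inequality,
\[
p_t(x)\le C\,\bP(Z^1_t\ge r-\tfrac12)\le Ce^{-\xi r}\,\E[\cosh(\xi Z^1_t)-1]
\le Ce^{-\xi r}\,t\Lambda e^{t\Lambda}.
\]
Since $\eps r=\frac b2r^{(d+1)/(d+3)}$, the claim follows.

(c) By \cite[Theorem 1.2]{CKK}, for $s\ge1$ the density $p_s(x)$ is bounded above
and below by expressions of the form
$c\,s^{-d/2}\exp(-c'(|x|^\beta\wedge|x|^2/s))$. In view of Theorems \ref{t:1} and
\ref{t:2}, it remains to bound the second term of $\G_{\lambda_1}$. We have
$J_{r_t}*p_{\lambda_1t}\le Ct^{-d/2}\|J_{r_t}\|_1$. By \eqref{e:pJ} we also have
$J_{r_t}*p_{\lambda_1t}\le Cp_{(\lambda_1+1)t}$. Taking the geometric mean,
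\[
(J_{r_t}*p_{\lambda_1t})(x-y)\le C\|J_{r_t}\|_1^{1/2}\,t^{-d/2}e^{-E/C}.
\]
Since $\|J_{r_t}\|_1$ decays faster than any power of $t$, \eqref{e:w1} gives
$W(t,y)\|J_{r_t}\|_1^{1/2}\le Cw(t,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Since $d\ge2$, there is a smooth, even, positive function $k$ on $[-1,1]$ such that
$k(\theta_1)$ and $\theta_1^2k(\theta_1)$ have means $1$ and $1/D$ over the unit
sphere. To obtain it, mix the constant $1$ with a density concentrated near
$\theta_1=0$ or near $\theta_1=\pm1$. With this choice, $k\to1$ uniformly as
$D\to d$. Let $\chi:\R^d\to[0,1]$ be smooth, zero near the origin and equal to $1$
outside $B_1$. Put
\[
\kappa(x,z):=1+\chi(x)\Big(k\Big(\frac{x\cdot z}{|x||z|}\Big)-1\Big),\qquad
\mathfrak a(x):=\frac12\int(z\otimes z)\,\kappa(x,z)J(|z|)\,dz .
\]
Then \eqref{e:kappa} holds. For some $\varsigma>0$ we have
$\tr\mathfrak a\equiv D\varsigma$, and $x\cdot\mathfrak a(x)x=\varsigma|x|^2$ for
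$|x|\ge1$. We return to the notation of Section 5.

\emph{Step 1.} Let $e_s(x)=e^{-|x|^2/(4\varsigma s)}$ and $\psi_s=s^{-D/2}e_s$. A
direct computation shows that $\partial_s\psi_s-\tr(\mathfrak aD^2\psi_s)$ vanishes
outside $B_1$ and is $O(s^{-D/2-2})$ in $B_1$. By Taylor's formula,
\[
|\sL^\kappa\psi_s-\tr(\mathfrak aD^2\psi_s)|
\le Cs^{-D/2-1}\int|z|^2\Big(1\wedge\frac{|z|}{\sqrt s}\Big)J(|z|)\,dz
=o(s^{-D/2-1}).
\]
Integrating $\partial_s(P_s\psi_{(K+1)t-s})$ over $[0,Kt]$, we find that for fixed
$K>0$, uniformly on $\R^d$,
\begin{equation}\label{e:gauss}
P_{Kt}e_t=(K+1)^{-D/2}e_{(K+1)t}+o(1),\qquad t\to\infty .
\end{equation}

Let $K\ge4$. By Proposition \ref{p:pi}, $u(Kt,\cdot)\le c\,P_{Kt}\pi_t^{[r_t]}$. For
$t\ge1$ we have $\one_{B_{2r_t}}\le Ce_t$, so
\begin{equation}\label{e:rec}
g(Kt)\le\big(CK^{-D/2}+o(1)\big)g(t)+C\,W(t)J(r_t),
\end{equation}
with $C$ independent of $K$. In the other direction,
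$e_t\le\one_{B_{R\sqrt t}}+e^{-R^2/(8\varsigma)}e_{2t}$. Fix $R$ with
$2^{D/2}e^{-R^2/(8\varsigma)}\le\frac12$. Then \eqref{e:gauss} gives
$P_{(K-1)t}\one_{B_{R\sqrt t}}(0)\ge\frac12K^{-D/2}-o(1)$. By Lemma
\ref{l:near}(b),
\[
g(Kt)\ge u(Kt,0)\ge\big(C^{-1}K^{-D/2}-o(1)\big)g(t).
\]
Since $K$ can be taken arbitrarily large, we conclude that
\begin{equation}\label{e:impl}
W(t)J(r_t)=o(g(t))\quad\Longrightarrow\quad g(t)=t^{-D/2+o(1)} .
\end{equation}
Under \eqref{e:M}, the left side holds by \eqref{e:w1}. This proves (a).

\emph{Step 2.} Let $D>d+2$. We claim that $W$ is bounded. Put $t_i=K^i$,
$b_i=t_i^{1+d/2}g(t_i)$ and $S_i=b_0+\dots+b_i$. Then $W(t_i)\le C_KS_i$. If $K$ is
large, \eqref{e:rec} gives for all large $i$
\[
b_{i+1}\le\tfrac12b_i+C_K\eps_iS_i,\qquad \eps_i:=t_i^{1+d/2}J(r_{t_i}).
\]
We have $\sum\eps_i<\infty$, because
$r^{d+2}J(r)\le c\int_{r/2<|z|\le r}|z|^2J(|z|)dz$ and $r_{t_{i+1}}\ge2r_{t_i}$.
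Summing from a large index $i_0$ gives $S_{i+1}\le S_{i_0}+\frac34S_{i+1}$ for
$i\ge i_0$. The claim follows.

\emph{Step 3.} In the setting of (b) we have $D>d+2$. Suppose that $m$ is an
invariant measure. By Lemma \ref{l:m}, $\int J_{r_1}dm<\infty$. So
$\int J_{r_t}dm\to0$ by dominated convergence. Since $W$ is bounded and $m(0)>0$,
\eqref{e:m} gives $g(t)m(B_{r_t})\ge c\,m(0)$ for large $t$. Therefore
\[
J(r_t)\le\frac{1}{m(B_{r_t})}\int J_{r_t}\,dm=o(g(t)).
\]
By \eqref{e:impl}, $g(t)=t^{-D/2+o(1)}$, and hence $J(r)\le r^{-D+o(1)}$. Then
$\int|z|^nJ(|z|)dz<\infty$ for all $n\in(2,D-d)$, which is a contradiction. This
proves (b). The last assertion follows from (b) and Theorem \ref{t:2}.
\end{proof}

\end{document}
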